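\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbb K}
\newcommand{\bq}{\mathbb Q}
\newcommand{\lib}{\mathbb L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mc}{\operatorname{MC}}
\newcommand{\cinf}{\mathcal C^\infty}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\begin{document}

\title{Lie models of non-connected spaces via an explicit deformation retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buijs and Murillo glue Lie models of the components of a space into one differential graded Lie algebra, and their main theorem states that it models the whole space. We give a direct proof. The realization of the glued algebra deformation retracts onto the disjoint union of the realizations of the given models, and the homotopy is the solution of a single fixed point equation. The argument applies to any number of components, with or without completion.
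\end{abstract}

\section*{Introduction}

Differential graded Lie algebras, or DGL's, have served as models of connected spaces since Quillen's work \cite{qui}. The vertices of the realization of a DGL are its Maurer-Cartan elements, so a model of a non-connected space needs elements of degree $-1$. Given non-negatively graded models $L$ and $L_j$, $j\in J$, of the components of a space $X$, Buijs and Murillo adjoin one such element $u_j$ for each $j$ and form the coproduct
$$
M=L*\bigl(*_{j\in J}(\lib(u_j)*L_j)^{u_j}\bigr).
$$
Their main theorem \cite[Theorem 6.4]{bumu} says that $M$ is a model of $X$. Their proof takes the list of Maurer-Cartan classes of $M$ as evident and applies a general decomposition of realizations, which in turn rests on the Lawrence-Sullivan cylinder, homotopy transfer and the Lannes functor.

Lazarev and Markl, who report that they could not verify the statement without completeness assumptions, proved it for finite families of complete DGL's \cite[Theorem 1.7]{lama}. Their proof uses essentially all of the model category theory in their paper, and they remark that they know no direct argument even for $\pi_0$. Maunder \cite{mau} deduces an analogue more quickly, after establishing a Quillen equivalence for curved Lie algebras. Buijs, F\'elix, Murillo and Tanr\'e \cite{bfmt} compute $\pi_0$ directly for the complete models of finite simplicial complexes, by an infinite composition of gauge transformations. The functorial models of \cite{libro,cafu} also cover non-connected spaces, but start from a simplicial set rather than from prescribed models of its components.

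Here we prove the theorem by writing down a deformation retraction (Theorem \ref{main}). The coefficients of the $u_j$ split the realization of $M$ into pieces, one for each given model. Erasing one letter from a word gives a chain homotopy $h$ between the identity and the projection $r$ onto that model. A simplex $z$ of the corresponding piece then moves to $rz$ along the solution $w$ of
$$
w=rz+D(t\,hz)-\tfrac12h[w,w],
$$
as $t$ goes from $1$ to $0$. The only theorem we quote is that of Poincar\'e, Birkhoff and Witt. We need no model structure, gauge action or spectral sequence, and no result on the homotopy invariance of realization, such as the Goldman-Millson theorem.

Several ingredients are borrowed. The acyclicity of $(\lib(u_j)*L_j)^{u_j}$ and the change of base point in Lemma \ref{contraction} appear in \cite[\S6]{bumu}, and we reprove both. Sorting Maurer-Cartan elements by their linear part, and filtering by the number of the remaining letters, is done in \cite{bfmt}, which is the closest earlier argument. The fixed point method is Kuranishi's \cite{ku}, brought to Maurer-Cartan simplicial sets by Getzler \cite{getz}; see also \cite{ban}. Lemma \ref{rigid} uses Lazard's elimination, and related computations in uncompleted coproducts are made by Mallon and Wang \cite[\S4]{mawa}. What we add is that one explicit contraction, put into Kuranishi's equation, gives the whole homotopy type at once, including for infinite families and without completion.

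Section 1 fixes the conventions. Section 2 constructs $h$, Section 3 splits the realization, and Section 4 contains the theorem.

One point in the statement needs care. The DGL $M$ is rarely of finite type, so a simplex of its realization may be understood either as a finite sum or as a formal series. Both occur in \cite{bumu}, the first through Maurer-Cartan elements and the second through the cochain algebra, and we prove the theorem for both. The cochain algebra is defined there by means of a basis, and in infinite type it depends on that basis. We use continuous cochains, which for free models are those given by a basis of Lie monomials. Example \ref{basis} shows that the statement is false if arbitrary bases are allowed.

\section{Realization of Lie algebras and of their coproducts}

We work over a field $\bk$ of characteristic zero, which is $\bq$ when spaces are involved. DGL's are $\mathbb Z$-graded, with differential of degree $-1$. For a DGL $(G,\partial)$, the set $\mc(G)$ consists of the elements $a$ of degree $-1$ with $\partial a+\frac12[a,a]=0$. For such an $a$, the \emph{perturbation} $G^a$ is the DGL $(G,\partial+\ad_a)$, and $z\mapsto z-a$ is a bijection $\mc(G)\to\mc(G^a)$.

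Let $\Omega_n$ be the algebra of polynomial differential forms on the $n$-simplex. Then $G\otimes\Omega_n$ is a DGL, in which $q$-forms count with degree $-q$ and
$$
D(x\otimes\omega)=\partial x\otimes\omega+(-1)^{|x|}x\otimes d\omega .
$$

\begin{definition}
Let $G$ be a DGL, topologized by a downward directed family of differential ideals $Q$. Its \emph{realization} is the simplicial set
$$
\langle G\rangle=\mc(G\hot\Omega_\bullet),\qquad G\hot\Omega_n=\varprojlim_Q\,(G/Q)\otimes\Omega_n .
$$
We call $G$ a \emph{model} of $X$ if $\langle G\rangle$ has the homotopy type of the componentwise rationalization of $X$.
\end{definition}

A continuous linear map $f$ of $G$ extends to $G\hot\Omega_\bullet$ as $f\otimes\id$. The extension commutes with the simplicial operators and is again written $f$.

Suppose that each $G/Q$ is of finite type and bounded below. Then the cochain algebra $\cinf(G)=\varinjlim\cinf(G/Q)$ is free on the continuous linear forms on $sG$. An algebra map $\cinf(G)\to\Omega_n$ is an element of degree $-1$ of $G\hot\Omega_n$, and compatibility with the differentials is the Maurer-Cartan equation. Thus $\langle G\rangle$ is the Sullivan realization of $\cinf(G)$.

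\begin{definition}[{\cite[\S6]{bumu}}]\label{glue}
Let $J$ be any set, let $I=J\sqcup\{o\}$, and let $(L_i,\partial_i)$, $i\in I$, be DGL's, with $L=L_o$. For $j\in J$, let $M_j=\lib(u_j)*L_j$, where $|u_j|=-1$ and
$$
\partial u_j=\tfrac12[u_j,u_j],\qquad \partial x=\partial_jx+[u_j,x],\quad x\in L_j .
$$
Define $M=L*(*_{j\in J}M_j)$, the coproduct of these DGL's, and put $u_o=0$.
\end{definition}

A \emph{letter} is one of the $u_j$ or a homogeneous element of some $L_i$. A \emph{monomial} is an iterated bracket of letters. We write $W^m$ for the span of the monomials with at least $m$ letters taken from the $L_i$. We work in either of two settings.

\begin{description}
\item[Discrete.] The $L_i$ are arbitrary non-negatively graded DGL's. They and $M$ carry the discrete topology, so $\hot$ is $\otimes$.
\item[Complete.] Each $L_i$ is topologized by differential ideals $Q_i$ with nilpotent quotients, for instance by its lower central series. Choose an integer $k\ge1$, a finite set $S\subset I$ containing $o$, and one $Q_i$ for each $i\in S$. Let $Q$ be spanned by the monomials which have at least $k$ letters, or a letter in one of the chosen $Q_i$, or a letter in some $M_j$ with $j\notin S$. These differential ideals $Q$ topologize $M$.
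\end{description}

\begin{remark}
In the discrete setting the vertices of $\langle M\rangle$ are the Maurer-Cartan elements of $M$ itself, as in the proof of \cite[Theorem 6.4]{bumu}.

In the complete setting, suppose that the $L_i/Q_i$ are non-negatively graded and of finite type. Then each $M/Q$ is of finite type and bounded below, so $\langle M\rangle$ is the realization of $\cinf(M)$. This is the algebra of \cite[Definition 1.4]{bumu} for any basis whose dual forms span the continuous ones. If each $L_i$ is free on a space of finite type and carries its lower central series, then any basis of Lie monomials in the generators has this property, both for $L_i$ and for $M$.

If the lower central series of a non-negatively graded $L_i$ eventually vanishes in each degree, as it does for a Quillen model of a simply connected space, then it gives the same $\langle L_i\rangle$ as the discrete topology.
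\end{remark}

\section{A contraction of the perturbed coproduct}

For each $i\in I$, the element $-u_i$ is Maurer-Cartan. Let $\delta_i=\partial-\ad_{u_i}$ be the differential of $M^{-u_i}$; it restricts to $\partial_i$ on $L_i$. Let $r_i\colon M\to L_i\subset M$ be the Lie algebra map which fixes $L_i$ and kills all other letters. It commutes with $\delta_i$ and exhibits $L_i$ as a continuous retract of $M^{-u_i}$.

\begin{lemma}\label{contraction}
There is a continuous linear map $h_i\colon M\to M$ of degree $1$, preserving each $W^m$, such that
$$
\delta_ih_i+h_i\delta_i=\id-r_i,\qquad r_ih_i=h_ir_i=0 .
$$
\end{lemma}

We use the Poincar\'e-Birkhoff-Witt theorem in the following form \cite[Appendix B, Theorem 2.3]{qui}: for any DGL $G$, symmetrization is a natural isomorphism of complexes from the graded symmetric algebra on $G$ to the enveloping algebra $UG$. It provides a natural chain map $\pi\colon UG\to G$ which is the identity on $G$. By naturality, applied to a free Lie algebra, $\pi(x_1\cdots x_s)$ is a linear combination of iterated brackets in which each of $x_1,\dots,x_s$ occurs once.

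\begin{proof}[Proof of Lemma \ref{contraction}]
We begin with $i=o$. Put $A_o=UL$ and $A_j=UM_j$, and denote augmentation ideals by a bar. As $A_j$ is the free product of $T(u_j)$ and $UL_j$,
$$
\bar A_j=\bk u_j\oplus u_j\bar A_j\oplus L_jA_j .
$$
Define $\sigma\colon\bar A_j\to\bar A_j$ by $\sigma(u_jy)=y$ on the middle summand and by zero on the other two. For $y\in\bar A_j$, $x\in L_j$ and $a\in A_j$ we have
$$
\partial u_j=u_ju_j,\qquad \partial(u_jy)=u_j(u_jy-\partial y),\qquad \partial(xa)\in u_jxa+L_jA_j .
$$
These three formulas give $\partial\sigma+\sigma\partial=\id$ on the three summands.

The algebra $UM$ is the free product of the $A_i$. As a complex, it is therefore the direct sum of the products $\bar A_{i_1}\otimes\dots\otimes\bar A_{i_s}$, $s\ge0$, in which adjacent indices differ. Let $H$ be zero on $UL=\bk\oplus\bar A_o$. On every other summand let $H$ apply $\sigma$, with the Koszul sign, to the leftmost factor whose index is in $J$. These other summands add up to the kernel of $Ur_o$, so
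$$
\partial H+H\partial=\id-Ur_o,\qquad (Ur_o)H=H(Ur_o)=0 .
$$
Hence $h_o=\pi H|_M$ satisfies the required identities. No hypothesis on the DGL's $L_i$ has been used.

For $i\in J$, put $v=-u_i$ and $N=L*(*_{j\ne i}M_j)$. Then $M=L_i*\lib(v)*N$ and
$$
\delta_iv=\tfrac12[v,v],\qquad \delta_iy=\partial y+[v,y],\quad y\in N .
$$
So $M^{-u_i}$ is the DGL of Definition \ref{glue} for the two algebras $L_i$ and $N$, with $L_i$ in the role of $L$. The first case now gives $h_i$.

In both cases $H$ either kills a product of letters or, up to sign, erases one letter $u_j$ from it. If it erases $u_j$, then either $j=i$ or another letter of $M_j$ remains. Since $\pi$ keeps the letters, $h_i$ preserves $W^m$. In the complete setting, when $i\in S$, it also maps the ideal defined by $(k+1,S,\{Q_s\})$ into the ideal defined by $(k,S,\{Q_s\})$. Thus $h_i$ is continuous.
\end{proof}

\section{Maurer-Cartan elements and components}

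Define a filtration $F^1_n\supset F^2_n\supset\cdots$ inside $M\hot\Omega_n$ by
$$
F^m_n=\begin{cases}
M\otimes\Omega_n^{\ge m}&\text{in the discrete setting,}\\
\text{the closure of the image of }W^m\otimes\Omega_n&\text{in the complete setting.}
\end{cases}
$$
Write $D_i$ for the differential of $M^{-u_i}\hot\Omega_n$. The filtration is preserved by $D_i$, $r_i$, $h_i$, multiplication by $\Omega^0_n$ and the simplicial operators. Moreover,
\begin{equation}\label{filt}
[F^1_n,F^m_n]\subset F^{m+1}_n,\qquad F^1_n=\varprojlim_m F^1_n/F^m_n .
\end{equation}
The last equality holds in the discrete setting because $F_n^{n+1}=0$. In the complete setting it holds because the $F^m_n$ are closed and each $Q$ contains some $W^m$.

\begin{proposition}\label{split}
For each $n$-simplex $z$ of $\langle M\rangle$ there is exactly one $i\in I$ such that $z+u_i\in F^1_n$. Consequently, $z\mapsto z+u_i$ defines an isomorphism of simplicial sets
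$$
\langle M\rangle\cong\coprod_{i\in I}E_i,\qquad E_i=\mc(F^1_\bullet,D_i).
$$
\end{proposition}

The following lemma is needed only in the discrete setting.

\begin{lemma}\label{rigid}
If the $L_i$ are non-negatively graded, every $z\in\mc(M)$ is a linear combination of the $u_j$.
\end{lemma}

\begin{proof}
Let $B=*_{i\in I}L_i$ and let $Z$ be the free $UB$-module on the $u_j$. As a graded Lie algebra $M=\lib(Z)\rtimes B$, since a morphism from either side amounts to a morphism from $B$ and a choice of images for the $u_j$. The ideal $\lib(Z)$ is generated by the $u_j$, so it is stable under $\partial$. It contains $z$ because $B$ is non-negatively graded.

Filter $Z$ increasingly, the $m$-th term being spanned by the elements
$$
\ad_{x_1}\cdots\ad_{x_s}u_j,\qquad s<m,
$$
where $x_1,\dots,x_s$ are letters from the $L_i$. Give the tensor algebra $T(Z)\supset\lib(Z)$ the product filtration, and let $\ell(y)$ be the filtration degree of $y\neq0$. The associated graded algebra is again a tensor algebra and has no zero divisors. Hence $\ell(y^2)=2\ell(y)$.

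For any letter $x$, the derivation $\ad_x$ of $T(Z)$ raises $\ell$ by at most one. So does $\partial$, as one checks on the displayed generators using
$$
\partial u_j=\tfrac12\ad_{u_j}u_j,\qquad [\partial,\ad_x]=\ad_{\partial_ix}+[\ad_{u_i},\ad_x],\quad x\in L_i .
$$
If $z\ne0$, the equation $z^2=-\partial z$ therefore gives $2\ell(z)\le\ell(z)+1$. Thus $\ell(z)\le1$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Let $p$ be the continuous DGL endomorphism of $M$ which fixes the $u_j$ and kills the $L_i$. Its image is the free Lie algebra on the $u_j$. For degree reasons
$$
pz=\sum_ju_j\otimes f_j,\qquad f_j\in\Omega_n^0,
$$
where the sum may be infinite in the complete setting. In the Maurer-Cartan equation for $pz$, the coefficients of $[u_j,u_j]$ and of $[u_j,u_{j'}]$, $j\ne j'$, give
$$
f_j+f_j^2=0,\qquad f_jf_{j'}=0 .
$$
As $\Omega_n^0$ is a domain, $pz=-u_i$ for some $i\in I$.

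We claim that $z-pz\in F^1_n$. In the complete setting this holds because $\id-p$ maps $M$ into $W^1$. In the discrete setting, the component $z^0$ of $z$ in $M\otimes\Omega^0_n$ satisfies $\partial z^0+\frac12[z^0,z^0]=0$. Lemma \ref{rigid}, applied over the field of fractions of $\Omega^0_n$, gives $z^0=pz^0=pz$, and the claim follows.

Finally, $i$ is unique because $u_i-u_{i'}\notin F^1_n$ for $i\ne i'$. In particular, the simplicial operators do not change $i$.
\end{proof}

\section{Models of non-connected spaces}

\begin{theorem}\label{main}
In both the discrete and the complete setting, the maps $z\mapsto z-u_i$ embed $\coprod_{i\in I}\langle L_i\rangle$ in $\langle M\rangle$ as a strong simplicial deformation retract.
\end{theorem}

This contains the theorem of Buijs and Murillo \cite[Theorem 6.4]{bumu}.

\begin{corollary}
Let $X$ have path components $Y$ and $X_j$, $j\in J$, and let $L$ and $L_j$ be non-negatively graded DGL models of them. Then $M$ is a model of $X$.\hfill$\square$
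\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{split}, it suffices to deform each $E_i$ onto its simplicial subset $\langle L_i\rangle$. Fix $i$ and drop it from the notation for $D_i$, $r_i$ and $h_i$. By Lemma \ref{contraction} and the Koszul sign rule,
$$
Dh+hD=\id-r,\qquad rh=hr=0 .
$$

Let $(z,\tau)$ be an $n$-simplex of $E_i\times\Delta^1$, and let $t\in\Omega^0_n$ be the pullback of the coordinate of $\Delta^1$ along $\tau\colon\Delta^n\to\Delta^1$. On the elements of degree $-1$ of $F^1_n$ consider the map
$$
\Phi(w)=rz+D(t\,hz)-\tfrac12h[w,w].
$$
If $w-w'\in F^m_n$, then
$$
\Phi(w)-\Phi(w')=-\tfrac12h[w+w',w-w']\in F^{m+1}_n .
$$
So by \eqref{filt}, $\Phi$ has a unique fixed point $w$, the limit of the iterates $\Phi^m(0)$.

We check that $R=Dw+\frac12[w,w]$ vanishes. Applying $r$ to $w=\Phi(w)$ gives $rw=rz$. Applying $D$ gives
$$
R=Drz+\tfrac12(\id-Dh)[w,w]
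=\Bigl(Drz+\tfrac12[rz,rz]\Bigr)+h[Dw,w].
$$
The term in parentheses is zero because $rz$ is Maurer-Cartan, and $[[w,w],w]=0$ by the Jacobi identity. Hence $R=h[R,w]$. By induction $R$ lies in every $F^m_n$, so $R=0$ and $w$ is an $n$-simplex of $E_i$.

By uniqueness of the fixed point, $(z,\tau)\mapsto w$ is a simplicial map $E_i\times\Delta^1\to E_i$. Uniqueness also identifies its values in three cases.
\begin{itemize}
\item If $t=1$, then $\Phi(z)=rz+Dhz+hDz=z$, so $w=z$.
\item If $t=0$, then $\Phi(rz)=rz-\frac12hr[z,z]=rz$, so $w=rz\in\langle L_i\rangle$.
\item If $z\in\langle L_i\rangle$, then $hz=0$, so $\Phi$ does not depend on $t$ and $w=z$.
\end{itemize}
This is the required deformation retraction.
\end{proof}

\begin{remark}
The complete setting puts no restriction on degrees. If $L$ and $L_1$ are inverse limits of finite dimensional nilpotent DGL's and $J=\{1\}$, the completion of $M$ is their disjoint product in the sense of Lazarev and Markl. By induction on the number of factors, Theorem \ref{main} therefore gives a direct proof of \cite[Theorem 1.7]{lama} and of its corollary on $\pi_0$.
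\end{remark}

We end with the example announced in the introduction. It plays no part in the proof.

\begin{example}\label{basis}
Let $X$ be the disjoint union of a circle and a point, with models $L=\bq x$, $|x|=0$, and $L_1=0$. Then $M=\lib(x,u)$, with $\partial x=0$ and $\partial u=\frac12[u,u]$. The ideal generated by $u$ is free on the elements $e_k=\binom{\ad_x}{k}u$, $k\ge0$, and
$$
[x,e_k]=ke_k+(k+1)e_{k+1},\qquad \partial e_k=\tfrac12\sum_{a+b=k}[e_a,e_b].
$$
Take a basis of $M$ consisting of $x$ and of Lie monomials in the $e_k$. By these formulas, the cochain differential of each dual form is a finite sum, so the dual forms generate a cochain algebra.

The $n$-simplices of its realization are the Maurer-Cartan series
$$
x\otimes\alpha-\sum_{k\ge0}e_k\otimes f_k,\qquad \alpha\in\Omega^1_n,\quad f_k\in\Omega^0_n .
$$
The coefficients of the $[e_a,e_b]$ give $f_{a+b}=f_af_b$. So either all $f_k$ vanish, or $f_k=q^k$ for a polynomial $q$. In the latter case the coefficient of $e_1$ gives $dq+(1+q)\alpha=0$, which forces $q$ to be constant. Every $q\in\bq$ does define a vertex. This realization thus has infinitely many components, whereas $X$ has two.
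\end{example}

\end{document}
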